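\documentclass[12pt]{article}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}{\Vert}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\newcommand{\Note}{\underbar{Note}{\hskip 0.1in}}

\title{SPECTRAL POLLUTION FOR LINEAR\\ FINITE ELEMENTS IS UNDECIDABLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The Ritz method is reliable below the essential spectrum of a
self-adjoint operator, but inside a gap its eigenvalues may accumulate
at points which are not in the spectrum at all. Davies and Plum,
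\cite{dp}, distinguished two ways of dealing with this. Posterior
methods test the output of a particular computation. Prior methods prove
in advance that a sequence of trial spaces is safe, and they remarked
that such proofs tend to be hard and tied to the case in hand. One would
like instead a criterion which takes the description of a numerical
scheme and says whether it pollutes. We prove that no effective criterion
exists, even for the best known example of the phenomenon.

The example is the Maxwell eigenvalue problem on a square, discretized
by continuous piecewise linear vector fields on a mesh formed by
repeating one triangulated cell. Some cells yield the correct spectrum
and others do not, \cite{bfgp,bgn,wc}. Our main theorem states that no
algorithm can tell from the cell which is the case. The operator, the
domain and the element are all fixed, and the only datum is a finite list
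of triangles with rational vertices. We obtain the same conclusion for
the inf-sup stability of the associated Stokes pair with slip boundary
conditions. The key step is a universality theorem: a suitable
triangulation of a square imposes any prescribed rational linear
equations on certain second differences of the boundary values of its
curl-free fields.

\section{Formulation of the Problem}

Let $\Omega=(0,1)^2$ and $\curl u=\partial_1u_2-\partial_2u_1$. Let
$H_0(\curl)$ be the space of real vector fields $u$ such that $u$ and
$\curl u$ are square integrable and the tangential component of $u$
vanishes on $\partial\Omega$. One seeks $\lam$ and $u\neq 0$ such that
\begin{equation}
\langle\curl u,\curl v\rangle=\lam\langle u,v\rangle \label{max}
\end{equation}
for all $v\in H_0(\curl)$. Zero is an eigenvalue of infinite
multiplicity. The other eigenvalues $\lam_1\leq\lam_2\leq\dots$ are the
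numbers $\pi^2(i^2+j^2)$, where $i,j\geq 0$ are integers, not both zero.
In the notation of \cite{dp} this is the problem with
$Q_H(u)=\norm\curl u\norm^2+\norm u\norm^2$ and $Q_K(u)=\norm u\norm^2$.
Its essential spectrum is $\{0,1\}$, and the eigenvalues
$(1+\lam_j)^{-1}$ all lie in the gap.

A {\it pattern} is a triangulation of $\overline\Omega$ with rational
vertices, such that the vertices on opposite sides are translates of each
other. Given a pattern, we divide $\Omega$ into $n^2$ equal square cells
and put a scaled copy of the pattern in each. Let $\cL_n$ be the space of
continuous piecewise linear fields on this mesh which lie in
$H_0(\curl)$. The Ritz values are the eigenvalues of (\ref{max}) when
$u$ and $v$ are restricted to $\cL_n$, and the positive ones are denoted
by $\lam_{n,1}\leq\lam_{n,2}\leq\dots$. The pattern is
{\it spurious-free} if $\lam_{n,j}\to\lam_j$ for every $j$. A
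{\it point of pollution} is a number outside the spectrum which is a
limit of Ritz values along some sequence $n\to\infty$. A spurious-free
pattern has no such points.

\begin{theorem}\label{main}
There is an algorithm which constructs from each computer program $\Pi$,
taking no input, a pattern with the following properties.

(i) If $\Pi$ runs for ever then the pattern is spurious-free.

(ii) If $\Pi$ halts then there exists $C>1$ such that, for every $t>0$,
the interval $[t,Ct]$ contains a Ritz value for all large enough $n$. In
particular there are infinitely many points of pollution in $(0,\pi^2)$.

Hence no algorithm decides whether a pattern is spurious-free, or whether
it has a point of pollution.
\end{theorem}

If the trial spaces may be chosen at will then any point of a gap in the
essential spectrum can be made a limit of Ritz values,
\cite{dp,ls,lese}. For (\ref{max}) there are necessary and sufficient
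conditions for convergence, \cite{bbg,cfr}, but they are statements about
the entire sequence $\cL_n$, and have been proved or disproved for one
family of meshes at a time. The criss-cross pattern pollutes,
\cite{bfgp}. Wong and Cendes, \cite{wc}, found numerically that
Powell--Sabin patterns do not. This was proved by Boffi, Guzm\'an and
Neilan, \cite{bgn}, who also treated quadratic elements on Clough--Tocher
splits and elements of degree at least four on general meshes. In
practice a new scheme is often judged by a local test on macroelements,
\cite{sten}, or by computing with a few values of $n$, \cite{cb}. Theorem
\ref{main} shows that no test of either kind can classify all patterns
correctly.

Two other kinds of impossibility theorem should be mentioned. Those of
\cite{sci} concern operators with infinitely many independent entries, of
which an algorithm can inspect only finitely many; such obstacles may
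disappear when the operator has a finite local description, \cite{hmt}.
The theorem of Cubitt, Perez-Garcia and Wolf, \cite{cpw}, concerns the
spectral gap of many-body systems. We know of no earlier undecidability
theorem for the convergence of a finite element method.

The proof has three parts. In Sections 3 and 4 we build linear circuits
out of triangles, in the spirit of the universality theorems for
linkages, \cite{km}. In Section 5 we encode $\Pi$ in the small singular
values of a difference operator on a square. In Section 6 we choose a
pattern which imitates that operator and compare the two spectra.

\section{Gates and Wires}

By a {\it spline} on a set of triangles we mean a choice of a polynomial
of degree at most two on each, such that values and gradients agree at
all common points. The curl-free continuous piecewise linear fields on a
pattern are exactly the gradients of splines. It has been known since the
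example of Morgan and Scott that the space of splines depends delicately
on the geometry; see \cite{lai}, where the following two facts may also
be found. Across an edge lying on a line $\ell=0$ a spline jumps by a
constant multiple of $\ell^2$. The jumps around an interior vertex, taken
anticlockwise, have sum zero.

Suppose that two lines with directions $v,w$ pass through an interior
vertex. The operator $\partial_v\partial_w$ annihilates the jumps across
edges on these lines. Therefore
\begin{equation}
\sum\partial_v\partial_w J=0, \label{rule}
\end{equation}
where $J$ runs over the anticlockwise jumps across the remaining edges at
that vertex.

Let $a_0=(3,0)$, $a_1=(2,2)$, and let $a_{j+2}$ be $a_j$ turned
anticlockwise through a right angle, indices being taken modulo $8$.
These points form a convex octagon. Let $w_j$ be the intersection of the
lines $a_{j-1}a_j$ and $a_{j+1}a_{j+2}$. Then
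$w_0=\frac45a_0+\frac35a_1$, and the other $w_j$ are its images under the
symmetries of the octagon. In the sector between the rays through $a_j$
and $a_{j+1}$ take the four triangles
\[
[0,a_j,a_{j+1}],\quad [a_j,w_j,a_{j+1}],\quad [a_j,2a_j,w_j],\quad
[a_{j+1},w_j,2a_{j+1}].
\]
They do not overlap, because $w_j$ lies inside the quadrilateral with
vertices $a_j$, $2a_j$, $2a_{j+1}$, $a_{j+1}$. A {\it gate} is a
rationally translated and scaled copy of these $32$ triangles, and the
points $2a_j$ are its {\it terminals}. Using coordinates with origin at
its centre, put
\[
q_0=2y^2,\quad q_1=(x-y)^2,\quad q_2=2x^2,\quad q_3=(x+y)^2,\quad
q_{j+4}=q_j .
\]
The jump of a spline across $[a_j,2a_j]$, taken anticlockwise about the
centre, has the form $c_jq_j$. We call $c_j$ the {\it signal} at terminal
$j$.

\begin{lemma}\label{gate}
The signals of the splines on a gate are exactly the solutions of
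\begin{equation}
c_0+c_4=-(c_1+c_5)=c_2+c_6=-(c_3+c_7). \label{gateeq}
\end{equation}
\end{lemma}

\Proof Four of the six edges at $a_j$ lie on the lines $a_{j-1}a_j$ and
$a_ja_{j+1}$, and the other two lie on the ray through $a_j$. By
(\ref{rule}) the jump across $[0,a_j]$ is also $c_jq_j$. Hence
$\sum c_jq_j=0$. This is equivalent to (\ref{gateeq}), since the only
linear relation between $q_0,\dots,q_3$ is $q_0-q_1+q_2-q_3=0$.
Conversely, if $\sum c_jq_j=0$ one may take a single polynomial on each
sector, with jumps $c_jq_j$.

\medskip
A terminal $b$ may be {\it closed} as follows. Prolong the two boundary
edges at $b$ a short rational distance beyond $b$, and fill each of the
three new angles at $b$ with one triangle. By (\ref{rule}) the signal at
$b$ must then vanish. Conversely, a spline whose signal at $b$ vanishes
is a single polynomial near $b$, and extends to the new triangles.

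A {\it half-gate} consists of the triangles of a gate which lie in the
upper half-plane, except for the two with a vertex at $2a_0$ or $2a_4$.
We allow it to be turned through multiples of a right angle. Its
terminals are $2a_1,2a_2,2a_3$. As in Lemma \ref{gate}, the polynomial on
$[0,a_3,a_4]$ exceeds that on $[0,a_0,a_1]$ by $J=c_1q_1+c_2q_2+c_3q_3$.
The gradient $u$ of the spline therefore satisfies
\begin{equation}
u(a_0)-2u(0)+u(a_4)=\nabla J(a_4)=-6\,(c_1+2c_2+c_3,\ c_3-c_1).
\label{half}
\end{equation}
The right-hand side maps $\R^3$ onto $\R^2$. Conversely, suppose that
$u(a_0)$, $u(0)$, $u(a_4)$ and $c_1,c_2,c_3$ satisfy (\ref{half}). Choose
a polynomial on the first sector with gradients $u(0)$ at $0$ and
$u(a_0)$ at $a_0$, and add the jumps $c_jq_j$ in turn. This gives a
spline with all of these data, whose value at $0$ may be prescribed.

\begin{lemma}\label{wire}
Let $b,b'$ be terminals of two disjoint gates or half-gates, with signals
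$c,c'$. Suppose that the segment $[b,b']$ prolongs the rays through both
terminals and does not otherwise meet the gates. Let $\gamma>0$ be
rational. The gates can be joined by a strip of triangles with rational
vertices, such that a pair of splines on the gates extends over the strip
if and only if $c'=-\gamma c$. The strip may be taken arbitrarily close
to the union of $[b,b']$ and the four boundary edges at $b$ and $b'$.
\end{lemma}

\Proof Let $N\geq 8$. After a rational similarity preserving orientation
we have $b=(0,0)$ and $b'=(N,0)$. Put $b_i=(i,0)$ for $0\leq i\leq N$,
except that $b_2=(2,1/2)$. Let $b_{-1}$ and $b_{N+1}$ be the vertices of
the two octagons which are adjacent to $b$ and $b'$. The slope $\theta_i$
of $[b_i,b_{i+1}]$ is zero, except that $\theta_1=1/2$ and
$\theta_2=-1/2$.

Through each $b_i$, $0\leq i\leq N$, draw a rising and a falling line,
with slopes $\mu_i^+>0>\mu_i^-$. At $b_0$ and $b_N$ these are the lines
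containing the boundary edges of the gates. At $b_1,b_3,b_4$ the slopes
are $\pm1$, and at $b_5,\dots,b_{N-1}$ they are $\pm2$. At $b_2$ they are
$s$ and $-s'$, where $s,s'\in(1/2,1]$ are rationals to be chosen. For
$0\leq i<N$ let $l_i$ be the intersection of the rising line through
$b_i$ with the falling line through $b_{i+1}$, and let $r_i$ be the
intersection of the other two lines. Then $l_i$ lies above
$[b_i,b_{i+1}]$ and $r_i$ below it, both with abscissa strictly between
$i$ and $i+1$. Let $l_{-1},r_{-1}$ and $l_N,r_N$ be the upper and lower
boundary vertices of the gates next to $b$ and $b'$. We take the
triangles
\begin{align*}
&[b_i,b_{i+1},l_i],\quad [b_i,b_{i+1},r_i] &&(-1\leq i\leq N),\\
&[l_{i-1},b_i,l_i],\quad [r_{i-1},b_i,r_i] &&(0\leq i\leq N),
\end{align*}
of which the first and last pairs in the top line already belong to the
gates. They triangulate the region between the polygonal graphs through
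the $l_i$ and through the $r_i$. For large $N$ the new triangles are as
close as we please, in the original coordinates, to the set named in the
lemma.

Let $J_i=\alpha_i(y-\theta_ix-{\rm const})^2$ be the upward jump of a
spline across $[b_i,b_{i+1}]$. Then $\alpha_{-1}=\kappa c$ and
$\alpha_N=-\kappa c'$ with the same constant $\kappa>0$. Each $b_i$ with
$0\leq i\leq N$ is an interior vertex, at which (\ref{rule}) reads
\begin{equation}
\alpha_{i-1}(\mu_i^+-\theta_{i-1})(\mu_i^--\theta_{i-1})
=\alpha_i(\mu_i^+-\theta_i)(\mu_i^--\theta_i). \label{step}
\end{equation}
Thus $\alpha_i=\alpha_{i-1}$ unless $i=1,2,3$. The factors arising at
$i=1$ and $i=3$ cancel, and we obtain
\[
\alpha_N=\frac{(2s-1)(2s'+1)}{(2s+1)(2s'-1)}\,\alpha_{-1}.
\]
Since $(2s-1)/(2s+1)$ takes every rational value in $(0,1/3]$, we can
make this factor equal to $\gamma$. The condition $c'=-\gamma c$ is then
necessary.

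Suppose that it holds, and define the $\alpha_i$ by (\ref{step}). We
continue the spline from the first gate, one vertex at a time. Let
$\ell_i^\pm=0$ be the two lines through $b_i$. By (\ref{step}) there are
constants such that
\[
J_i-J_{i-1}=\beta^+(\ell_i^+)^2+\beta^-(\ell_i^-)^2 .
\]
Above $b_i$ add $\beta^-(\ell_i^-)^2$ on crossing $[b_i,l_{i-1}]$, and
$\beta^+(\ell_i^+)^2$ on crossing $[b_i,l_i]$. Below $b_i$ make no
change. The resulting spline has the correct jump across
$[b_N,b_{N+1}]$, so on the last two triangles it differs from the given
spline by a single polynomial.

Each of the segments $[r_{i-1},l_i]$ and $[l_{i-1},r_i]$ cuts the strip
in two. The function which is zero before the cut and $(\ell_i^\pm)^2$
after it is a spline. The squares of three distinct parallel lines
$X={\rm const}$ span $1,X,X^2$, and we have three such lines with each of
the slopes $\pm1,\pm2$. The $(\ell_i^\pm)^2$ therefore span all
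polynomials of degree at most two, and the difference can be removed.

\medskip
We call the strip a {\it wire}. The last paragraph of the proof shows
that a wire transmits one signal and imposes no other condition.

\section{The Universality Theorem}

Fix $k\geq1$ and put $\delta=1/(10k+20)$. Let $\cN$ consist of the
corners of $\Omega$ together with the points on each side whose
coordinate along that side is
\[
\frac{j}{k+2}-\delta,\quad \frac{j}{k+2},\quad \frac{j}{k+2}+\delta
\qquad(1\leq j\leq k),\qquad\mbox{or}\qquad\frac{k+1}{k+2}.
\]
Each of the triples is a {\it port}, and the last point is the
{\it spare node} of the side. A {\it boundary field} is a continuous map
$g:\partial\Omega\to\R^2$ which is linear between consecutive points of
$\cN$. Its {\it kink} at a port $(o_-,o,o_+)$ is
$g(o_-)-2g(o)+g(o_+)$. The kinks at the $4k$ ports form a vector
$K(g)\in\R^{8k}$. Given a pattern whose boundary vertices are $\cN$, we
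call $g$ {\it extendable} if it is the trace of a curl-free continuous
piecewise linear field on that pattern.

\begin{theorem}\label{univ}
Let $Y\subseteq\R^{8k}$ be the solution space of a homogeneous linear
system with rational coefficients. One can compute a pattern with
boundary vertices $\cN$ for which $g$ is extendable if and only if
\[
\oint_{\partial\Omega}g\cdot dx=0\quad\mbox{and}\quad K(g)\in Y.
\]
\end{theorem}

We first show how to fill the space between gates and wires without
creating new constraints. The construction is that of Powell and Sabin,
\cite{ps}, with some edges left undivided.

\begin{lemma}\label{fill}
Let $\cS$ be a finite set of triangles in $\overline\Omega$ with rational
vertices, any two of which meet in at most a common vertex or edge.
Suppose that their union $R$ meets $\partial\Omega$ in a union of edges
joining consecutive points of $\cN$. There is a pattern containing $\cS$,
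with boundary vertices $\cN$, which has the following property. If $g$ is
a boundary field, $g\cdot dx=d\Psi$ on $\partial\Omega$, and some spline
$\psi$ on $\cS$ satisfies $\psi=\Psi$ and $\nabla\psi=g$ on
$R\cap\partial\Omega$, then $g$ is extendable.
\end{lemma}

\Proof Complete $\cS$ and $\cN$ to a triangulation of $\overline\Omega$
without adding vertices, and call the new triangles soft. In each soft
triangle $T$ choose a rational point $z_T$ near the incentre, and join it
to the vertices of $T$. If two soft triangles $T,T'$ have a common edge,
also join $z_T$ to $z_{T'}$. This segment crosses the edge at an interior
point, because the projections of both incentres onto the edge are
interior points of it. We obtain a pattern in which the soft region is
divided into tiles, one for each edge of a soft triangle. A tile is
either a single triangle or a convex quadrilateral cut by both diagonals.

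Put $u=\nabla\psi$ on $R$ and $u=g$ on $\partial\Omega$. Consider a
maximal set of soft triangles connected through common edges. Its
boundary lies in $R\cup\partial\Omega$, where $u\cdot dx$ has a
single-valued primitive, so the circulations of $u$ around its tiles have
sum zero. The value $u(z_T)$ contributes $\frac12u(z_T)\cdot(a-a')$ to
the circulation around the tile belonging to the edge $[a,a']$ of $T$,
where $a,a'$ are in anticlockwise order. By varying it we can change the
circulations of the three tiles at $z_T$ by any three numbers with sum
zero. By connectedness we can therefore make every circulation vanish.

Now $\curl u=0$ on the triangular tiles. On a quadrilateral tile the four
values of $\curl u$ have weighted mean zero. They also have alternating
sum zero, because the derivative of $u$ along each diagonal is continuous
across that diagonal. These two conditions define a plane in $\R^4$.
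Changing the value of $u$ at the crossing point gives an injective linear
map of $\R^2$ into this plane, so we can make all four values vanish.

\medskip
\underbar{Proof of Theorem \ref{univ}}{\hskip 0.1in} It is enough to
prove existence. The extendable fields of a given pattern can be found by
rational linear algebra, so a suitable pattern can then be found by
exhaustive search.

Place a half-gate inside $\Omega$ at each port, with $a_4,0,a_0$ at the
three points of the port. The half-gates are disjoint, by the choice of
$\delta$. By (\ref{half}) the condition $K(g)\in Y$ becomes a rational
linear system
\begin{equation}
\sum_i m_{hi}x_i=0,\qquad h=1,2,\dots, \label{sys}
\end{equation}
in their $12k$ signals $x_i$.

By closing some terminals of a gate we obtain the following four devices.
In each case (\ref{gateeq}) imposes exactly the stated relations between
the named signals, since the signals at the unused terminals are free to
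adjust themselves.
\[
\begin{array}{lll}
\mbox{device}&\mbox{closed terminals}&\mbox{relations}\\[2pt]
\mbox{adder}&6&c_2=c_0+c_4\\
\mbox{copier}&4,\ 5,\ 6&c_0=-c_1=c_2\\
\mbox{crossing}&1,\ 5&c_4=-c_0,\quad c_6=-c_2\\
\mbox{bend}&i+4,\ j+4&c_j=(-1)^{j-i}c_i
\end{array}
\]
In the last line $j-i$ is $\pm2$ or $\pm3$ modulo $8$.

Suppose for the moment that we can link any two terminals so that one
signal is a prescribed non-zero rational multiple of the other. For each
$x_i$ use a chain of copiers to produce one copy for each non-zero
$m_{hi}$. For each equation use a chain of adders, the first input andthe last output being closed, and feed the terms $m_{hi}x_i$ into it
through links. All of these relations can be satisfied if and only if
(\ref{sys}) holds.

To make the links, place the copiers and adders at disjoint positions in
$\Omega$, away from the half-gates. Join each pair of terminals to be
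linked by a simple polygonal path with rational vertices, which leaves
and arrives along the rays of the terminals and otherwise avoids the
gates. We take its segments to be horizontal, vertical or diagonal, with
turns of $45^\circ$ or $90^\circ$, and with at least one turn of
$90^\circ$ between a horizontal and a vertical segment. We also arrange
that the paths meet only two at a time, at points where a horizontal
segment crosses a vertical one. Put a small crossing at each such point
and a small bend at each corner, and replace what remains of each segment
by a wire. If the wires and the triangles which close terminals are thin
enough, we obtain a set $\cS$ as in Lemma \ref{fill}.

By Lemma \ref{wire} and the table, a path with $m$ turns of $90^\circ$
multiplies the signal by $(-1)^{m+1}\gamma$, where $\gamma$ is a positive
rational number at our disposal. Cutting off a right-angled corner by a
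short diagonal segment reduces $m$ by one. The multiplier may therefore
be any non-zero rational number, as required.

Take the pattern provided by Lemma \ref{fill}. If $g$ is extendable then
it has circulation zero, and its extension is the gradient of a spline.
The signals of this spline satisfy all of the above relations, so
$K(g)\in Y$.

Conversely, suppose that $g\cdot dx=d\Psi$ and $K(g)\in Y$. Choose on
each half-gate a spline which agrees with $\Psi$ and $g$ along the port.
The signals of these splines satisfy (\ref{sys}), so they can be
completed to a solution of all the relations. By Lemma \ref{gate} there
is a spline on each gate with the resulting signals. These splines extend
over the closed terminals and, by Lemma \ref{wire}, over the wires.
Lemma \ref{fill} now shows that $g$ is extendable.

\section{Simulating a Program}

Let $\Lambda_n=\{0,\dots,n-1\}^2$. For $e=\pm e_1,\pm e_2$ define $S_e$
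on $l^2(\Lambda_n)$ by $(S_ef)(x)=f(x-e)$, where $f$ is taken to vanish
outside $\Lambda_n$. Then $Z_i=I-S_{e_i}S_{-e_i}$ is the projection onto
the sites with $x_i=0$. The idea of using the boundary of a lattice
region to test whether a counter is zero has been used for constrained
random walks by Gamarnik, \cite{gam}.

\begin{lemma}\label{machine}
From $\Pi$ one can compute $m$ and rational $m\times m$ matrices
$A_0,A_e$ such that the operators $B_n=A_0+\sum_eA_eS_e$ on
$l^2(\Lambda_n)^m$ have the following properties.

(i) If $\Pi$ runs for ever then the non-zero singular values of $B_n$
have a positive lower bound independent of $n$.

(ii) If $\Pi$ halts then there exist $c,C>0$ and $\sigma\in(0,1)$ such
that $B_n$ has a singular value in $[\sigma^j/C,C\sigma^j]$ for every
integer $j$ with $0\leq j\leq cn-C$.
\end{lemma}

\Proof We use two standard facts from \cite[Chapters 11 and 14]{min}.
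First, $\Pi$ may be taken to be a register program. It has finitely many
registers, initially zero. Each instruction either increments a register,
or branches according to whether a register is zero and decrements it if
it is not. We may assume that $\Pi$ empties its registers before halting.

Second, such a program can be simulated by a machine of the same kind
with only two registers $x_1,x_2$. We need to recall how. The contents
$r_1,\dots,r_s$ are coded as $N=p_1^{r_1}\cdots p_s^{r_s}$, with distinct
primes $p_i$, and held in the form $(x_1,x_2)=(N,0)$. An instruction of
$\Pi$ then multiplies $N$ by a prime, or tests whether the prime divides
$N$ and divides by it if so. This is done by emptying $x_1$ into $x_2$
and back again, a unit at a time, remainders being kept in the state of
the machine. For a given outcome the number of steps is an affine
function of $N$ with positive slope.

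We begin the machine with a test of the same kind, which sends it into an
endless loop unless $x_1\equiv1$ modulo $P=p_1\cdots p_s$. If it is
started at $(1+jP,0)$ then the factor $1+jP$, being prime to $P$, is
carried along without affecting any branch. Thus if $\Pi$ runs for ever,
the machine halts from no position $(x_1,0)$. If $\Pi$ halts, the machine
halts from $(x_1,0)$ precisely when $x_1=1+jP$ with $j\geq0$. It then
ends at its starting position after $a+bj$ steps, where $a$ and $b>0$ are
constants.

Let $\Sigma$ be the set of states of the machine, and let $E_{s's}$ be
the matrix units on $\R^\Sigma$. Define $W$ on $l^2(\Lambda_n)^\Sigma$ as
a sum with one term for each state $s$ other than the halting state. The
term is $E_{s's}S_{e_i}$ if $s$ increments $x_i$ and passes to $s'$. It
is $E_{s's}Z_i+E_{s''s}S_{-e_i}$ if $s$ passes to $s'$ when $x_i=0$, and
otherwise decrements $x_i$ and passes to $s''$. Then $W$ maps the basis
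vector of each configuration to that of its successor, or to zero if the
machine halts or leaves $\Lambda_n$. With $\eps=1/(4|\Sigma|)$ we have
$\norm\eps W\norm\leq1/2$.

Let $U$ apply $Z_2$ to a function in $l^2(\Lambda_n)$ and place the
result in the component of the initial state. Let $U'$ extract the
component of the halting state. Put
\[
F=\begin{pmatrix}I-\eps W&-U\\ U'&0\end{pmatrix},\qquad
G_n=U'(I-\eps W)^{-1}U .
\]
The Neumann series shows that $G_n=0$ if $\Pi$ runs for ever. If $\Pi$
halts then $G_n$ is diagonal, and its entry at $(1+jP,0)$ is
$\eps^{a+bj}$ provided that the run stays in $\Lambda_n$. This is
certainly so if $1+jP+a+bj<n$.

The only products of shifts in $F$ come from $Z_1$ and $Z_2$. Hence
\[
F=F_0-F_1S_{e_1}S_{-e_1}-F_2S_{e_2}S_{-e_2},
\]
where $F_1,F_2$ are constant matrices and $F_0$ is of first degree in the
shifts. Following Higman's linearization trick we put
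\[
B_n=\begin{pmatrix}F_0&F_1S_{e_1}&F_2S_{e_2}\\
S_{-e_1}&I&0\\ S_{-e_2}&0&I\end{pmatrix}.
\]
This has the required form. Its Schur complement with respect to the
identity blocks is $F$, and that of $F$ with respect to $I-\eps W$ is
$G_n$. Therefore $B_n=L_n(G_n\oplus I)R_n$, where $L_n,R_n$ and their
inverses are bounded uniformly in $n$. The ordered singular values of
$B_n$ and $G_n\oplus I$ thus agree up to a bounded factor. This proves
both statements, with $\sigma=\eps^b$.

\section{The Ritz Values}

Let $m,A_0,A_e$ be as in Lemma \ref{machine} and take $k=2m$. Divide the
ports on each side of the square into two groups of $m$, in the same way
on opposite sides. Assign the groups on the vertical sides to the
directions $e=\pm e_1$, and those on the horizontal sides to $e=\pm e_2$.
Let $\tau_e,\nu_e\in\R^m$ be the tangential and normal components of the
kinks of group $e$ on the side whose outward normal is $e$. Let
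$\tau_e',\nu_e'$ be those of group $e$ on the opposite side. We use
Cartesian components, so that neighbouring cells assign the same numbers
to a common port. Put
\[
f=\tau_{e_1}+\nu_{e_1},\qquad \eta=A_0f+\sum_eA_e\tau_e' ,
\]
and let $\rho\in\R^{7m}$ list the three vectors $\tau_e+\nu_e-f$ with
$e\neq e_1$ and the four vectors $\nu_e'$. The pattern of Theorem
\ref{main} is the one which Theorem \ref{univ} provides for
\[
Y=\{\eta=0,\ \rho=0\}.
\]

From now on $C$ denotes constants which depend only on this pattern, and
$\asymp$ means equality up to such a factor. We write $|\cdot|$ for
Euclidean norms. If $\omega$ assigns a number to each interior side of a
cell, oriented in the positive coordinate direction, then $d\omega$
denotes the function on $\Lambda_n$ obtained by summing $\omega$ with
signs around each cell.

\begin{lemma}\label{coord}
There are linear coordinates $(f,\rho,\xi,\omega,z)$ on $\cL_n$, in which
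$f$ ranges over $l^2(\Lambda_n)^m$ and $\omega$ lists $n$ times the
integrals of $u\cdot dx$ along the interior sides of the cells, such that
\begin{align}
n^2\norm u\norm^2&\asymp|f|^2+|\rho|^2+|\xi|^2+|\omega|^2+|z|^2,
\label{mass}\\
\norm\curl u\norm^2&\asymp|B_nf|^2+|\rho|^2+|\xi|^2+|d\omega|^2.
\label{stiff}
\end{align}
\end{lemma}

\Proof For $x\in\Lambda_n$ let $u_x(y)=u((x+y)/n)$, which is a field on
the pattern. Then
\[
n^2\norm u\norm^2=\sum_x\norm u_x\norm^2,\qquad
\norm\curl u\norm^2=\sum_x\norm\curl u_x\norm^2 .
\]
Fix a linear operator $E$ which extends boundary fields to fields on the
pattern, and which gives a curl-free extension whenever one exists. Split
the fields on the pattern which vanish on its boundary into the curl-free
ones and a fixed complement. If $g_x$ is the trace of $u_x$, let $\xi(x)$
be the component of $u_x-Eg_x$ in the complement, and include the other
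component in $z$.

It remains to describe the nodal values on the sides of the cells. On
each side replace the values at the middle points of the ports by the
kinks, and the tangential value at the spare node by $\omega$. This is a
fixed triangular change of variables. On a side contained in
$\partial\Omega$ the boundary condition says that $\omega$, the
tangential kinks and the remaining tangential values vanish. We include
all the remaining free nodal values in $z$.

Now consider the kinks $(\tau,\nu)$ of group $e$ on one side. If that
side separates the cells $x$ and $x+e$, they are in linear one-one
correspondence with the quantity $\tau_e+\nu_e$ of the cell $x$ and the
quantity $\nu_e'$ of the cell $x+e$. If it lies in $\partial\Omega$ then
$\tau=0$, only one of the two cells exists, and its quantity equals
$\nu$. Hence the functions $f$ and $\rho$ on $\Lambda_n$ are free
coordinates for the kinks, with equivalent norms. This proves
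(\ref{mass}).

The same description shows that $\tau_e'(x)=0$ if $x-e\notin\Lambda_n$,
and that otherwise $\tau_e'(x)$ differs from $f(x-e)$ by components of
$\rho(x-e)$ and $\rho(x)$. Therefore $|\eta-B_nf|\leq C|\rho|$, and
\begin{equation}
|\eta|^2+|\rho|^2\asymp|B_nf|^2+|\rho|^2. \label{eta}
\end{equation}
By Theorem \ref{univ} and the choice of $E$, the two non-negative forms
\[
\norm\curl u_x\norm^2\quad\mbox{and}\quad
|\eta(x)|^2+|\rho(x)|^2+|\xi(x)|^2+|d\omega(x)|^2
\]
have the same kernel in the fixed finite-dimensional space of fields on
the pattern. They are therefore equivalent. Summing over $x$ and using
(\ref{eta}) we obtain (\ref{stiff}).

\medskip
\underbar{Proof of Theorem \ref{main}(ii)}{\hskip 0.1in} By Lemma
\ref{coord} and the minimax principle, the ordered Ritz values agree up
to a bounded factor with the ordered eigenvalues of
\[
n^2\,(B_n^\ast B_n\oplus I\oplus I\oplus d^\ast d\oplus0).
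\]
If $\Pi$ halts then Lemma \ref{machine} provides a Ritz value in
\begin{equation}
[\,n^2\sigma^{2j}/C,\ Cn^2\sigma^{2j}\,] \label{range}
\end{equation}
whenever $0\leq j\leq cn-C$. Given $t>0$ and a large $n$, choose $j$ so
that the left end of this interval lies in $[t,t\sigma^{-2}]$. Then
$j=O(\log n)$ is in the permitted range, and there is a Ritz value in
$[t,C^2\sigma^{-2}t]$. For small $t$ this interval is contained in
$(0,\pi^2)$, so by compactness it contains a point of pollution. Letting
$t\to0$ we obtain infinitely many such points.

\medskip
For the other half of the theorem we construct an approximation of Fortin
type, as in \cite{bgn}. If $p\in L^2(\Omega)$ has mean zero, solve
$\Delta\phi=p$ with Neumann boundary conditions and put
$Tp=(-\partial_2\phi,\partial_1\phi)$. This is the field of least norm in
$H_0(\curl)$ whose curl is $p$. An expansion in cosines shows that
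$\norm Tp\norm_{H^1}\leq C\norm p\norm$, and that the singular values of
$T$ are $\lam_j^{-1/2}$.

\begin{lemma}\label{fortin}
Suppose that $\Pi$ runs for ever. For every $p\in\curl\cL_n$ there exists
$v\in\cL_n$ such that
\[
\curl v=p,\qquad n\norm v-Tp\norm+\norm\nabla v\norm\leq C\norm p\norm .
\]
\end{lemma}

\Proof Let $p=\curl u$ with $u\in\cL_n$, and put $w=Tp$. Each component
of $w$ vanishes on two sides of $\Omega$. Applying to it a Scott--Zhang
interpolation operator, \cite{sz}, which preserves that condition, we
obtain $v_0\in\cL_n$ with
\[
n\norm v_0-w\norm+\norm\nabla v_0\norm\leq C\norm w\norm_{H^1}
\leq C\norm p\norm .
\]
Alter the tangential value of $v_0$ at the spare node of each interior
side, so that the new field $v_1$ has the same tangential integral as $w$
along that side. By the scaled trace inequality the sum of the squares of
the alterations is at most
\[
C\left(n^2\norm v_0-w\norm^2+\norm\nabla(v_0-w)\norm^2\right).
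\]
Hence $v_1$ obeys the same estimate as $v_0$.

Let $(f,\rho,\xi,\omega,z)$ be the coordinates of $u-v_1$. The fields
$u$, $w$ and $v_1$ have the same circulation around each cell, so
$d\omega=0$. Let $f'$ be the component of $f$ orthogonal to the kernel of
$B_n$, and let $v_2$ have coordinates $(f',\rho,\xi,0,0)$. By
(\ref{stiff}) the field $u-v_1-v_2$ is curl-free. By Lemma
\ref{machine}(i) we have $|f'|\leq C|B_nf|$, so that
\[
n\norm v_2\norm\leq C\left(|B_nf|+|\rho|+|\xi|\right)
\leq C\norm\curl(u-v_1)\norm\leq C\norm p\norm .
\]
The inverse inequality gives $\norm\nabla v_2\norm\leq C\norm p\norm$,
and we take $v=v_1+v_2$.

\medskip
\underbar{Proof of Theorem \ref{main}(i)}{\hskip 0.1in} For
$p\in\curl\cL_n$ let $T_np$ be the field of least norm in $\cL_n$ whose
curl is $p$. The singular values of $T_n$ are $\lam_{n,j}^{-1/2}$. Lemma
\ref{fortin} gives
\[
\norm Tp\norm\leq\norm T_np\norm\leq\norm Tp\norm+Cn^{-1}\norm p\norm .
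\]
If $s_{n,j}$ are the singular values of the restriction of $T$ to
$\curl\cL_n$, in decreasing order, then the minimax principle yields
\[
s_{n,j}\leq\lam_{n,j}^{-1/2}\leq s_{n,j}+Cn^{-1}.
\]
Clearly $s_{n,j}\leq\lam_j^{-1/2}$. The eigenfunctions belonging to the
$\lam_j$ are smooth, their nodal interpolants lie in $\cL_n$, and the
curls of the interpolants converge in $L^2$. Hence
$s_{n,j}\to\lam_j^{-1/2}$, and so $\lam_{n,j}\to\lam_j$.

The last statement of Theorem \ref{main} now follows from the
undecidability of the halting problem.

\section{Further Consequences}

Turning each vector through a right angle changes the curl into the
divergence, and $\cL_n$ into the space $\cV_n$ of continuous piecewise
linear fields whose normal component vanishes on $\partial\Omega$. The
pair $(\cV_n,\dv\cV_n)$ is the lowest order Scott--Vogelius pair for the
Stokes problem with slip boundary conditions. Its inf-sup constant is
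\[
\beta_n=\inf_{0\neq p\in\dv\cV_n}\ \sup_{0\neq v\in\cV_n}
\frac{\langle\dv v,p\rangle}{\norm\nabla v\norm\,\norm p\norm}.
\]

\begin{theorem}\label{stokes}
For the pattern of Theorem \ref{main} one has $\inf_n\beta_n>0$ if $\Pi$
runs for ever, while $\beta_n$ tends to zero exponentially fast if $\Pi$
halts. Hence no algorithm decides whether this pair is stable on the
meshes generated by a given pattern.
\end{theorem}

\Proof We work with $\cL_n$ and the curl. The first statement follows
from Lemma \ref{fortin}. For the second let $u$ be a Ritz vector for
$\lam_{n,1}$ and put $p=\curl u$. By the Poincar\'e inequality, every
$v\in\cL_n$ satisfies
\[
\langle\curl v,p\rangle=\lam_{n,1}\langle v,u\rangle
\leq\lam_{n,1}^{1/2}\norm v\norm\,\norm p\norm
\leq\lam_{n,1}^{1/2}\norm\nabla v\norm\,\norm p\norm .
\]
Thus $\beta_n\leq\lam_{n,1}^{1/2}$. Taking the largest permitted $j$ in
(\ref{range}) shows that $\lam_{n,1}$ is exponentially small.

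\medskip
\Note The proof shows why the usual tests fail. With periodic boundary
conditions $Z_2=0$, so $G_n=0$ whatever $\Pi$ does; the difference
between the two cases is an effect of the boundary, which a Fourier
analysis of the infinite mesh does not see. On the square, the estimate
of Lemma \ref{fortin} holds for every $n$ such that $G_n=0$. If $\Pi$
halts, $G_n$ remains zero until $n$ exceeds the largest code $N$ in its
run, and this is bounded by no computable function of $\Pi$.

\medskip
We mention the limits of the result. For each pattern the meshes are
uniformly shape regular, but we have not bounded their angles below
independently of $\Pi$. The argument uses the fact that one component of
the field is constrained on the boundary and the other is free, so it
does not cover the Stokes problem with no-slip conditions. We do not know
whether Theorem \ref{main} has an analogue for elements of degree two or
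three.

Finally, the theorem concerns the verification of a method, not the
computation of a spectrum. The posterior enclosures of \cite{dp} remain
valid for all of these trial spaces. What it shows is that posterior
checks cannot be made redundant by any general and effective prior
criterion.

\end{document}
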